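# Isomorphism of ω-automatic orders and of ω-tree-automatic rings and groups is $\Sigma^2_1$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that the isomorphism problem for ω-automatic structures is complete for existential third-order arithmetic, even for injectively presented partial orders of bounded height. This answers a question of Kuske, Liu and Lohrey. The same completeness holds for ω-tree-automatic commutative rings, noncommutative rings, and nilpotent groups of any fixed class $n\ge2$. Finkel and Todorčević had shown that the problems for these classes are neither $\Sigma^1_2$ nor $\Pi^1_2$.

## 1. Introduction

A structure is *ω-tree-automatic* if it is isomorphic to the quotient of a set of labelled infinite binary trees by a congruence, where the set, the congruence and the relations are recognized by Muller tree automata. Using ω-words and Büchi automata instead gives the *ω-automatic* structures, which are effectively ω-tree-automatic. A presentation is *injective* if the congruence is equality. The *isomorphism problem* for a class is the set of pairs of presentations of isomorphic members of the class.

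Put $C=2^\omega$. A relation is *analytical* if it is definable without parameters in second-order arithmetic. A $\Sigma^2_1$ formula has the form $\exists\mathcal X\subseteq C\ \varphi$, where $\varphi$ is a formula of second-order arithmetic with the extra predicate $\mathcal X$. Completeness refers to computable many-one reductions.

### Previous results

- Hjorth, Khoussainov, Montalbán and Nies [HKMN] showed that isomorphism of ω-automatic structures is not $\Sigma^1_2$.
- Finkel and Todorčević [FT1] treated ω-tree-automatic Boolean algebras, partial orders, rings, commutative rings, noncommutative rings, noncommutative groups, and nilpotent groups of class $n\geq 2$. In each class they found two structures that are isomorphic under CH and not under OCA. They deduced by Shoenfield absoluteness that the isomorphism problem is neither $\Sigma^1_2$ nor $\Pi^1_2$. In [FT2] they obtained analogues for $\omega^n$-automatic structures. I know of no better lower bound for the rings and groups.
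- Kuske, Liu and Lohrey [KLL] proved the best previous bound for general structures and partial orders. Isomorphism of injectively ω-automatic trees of finite height is at least as hard as true second-order arithmetic, and under CH it is equivalent to it. In [KLL, §8] they note that the general problem is $\Sigma^2_1$ and ask whether it is complete for that class.

### New results

**Theorem 1.** Fix one of the following classes:

1. injectively ω-automatic partial orders in which every chain has at most 11 elements;
2. ω-tree-automatic commutative rings;
3. ω-tree-automatic noncommutative rings;
4. ω-tree-automatic nilpotent groups of class $n$, for a fixed $n\ge 2$.

From a $\Sigma^2_1$ sentence $\sigma$ one can compute presentations of two members of the class which, provably in ZFC, are isomorphic if and only if $\sigma$ holds.

**Theorem 2.** The isomorphism problem for each of these classes is $\Sigma^2_1$-complete. So are the problems for all ω-automatic structures, and for ω-tree-automatic structures, partial orders, rings, groups and noncommutative groups. None of these problems is $\Pi^2_1$, and none is Turing reducible to true second-order arithmetic.

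**Corollary 3.** Each class in Theorem 1 contains two structures, given by fixed automata, that are isomorphic if and only if CH holds.

This determines the exact complexity for every class in the main theorem of [FT1] except Boolean algebras, about which nothing new is claimed.

Section 2 turns $\sigma$ into the existence of a linear map satisfying one $\Sigma^1_1$ constraint and one constraint recognized by automata. Section 3 replaces the $\Sigma^1_1$ constraint by finitely many constraints recognized by automata. These are the main new steps. Section 4 passes to rings and groups, and Section 5 to partial orders.

### Conventions

All vector spaces are over $\mathbb F=\mathbb F_2$. Linear maps are arbitrary: they need not be continuous or definable.

For a finite alphabet $\Delta$ let $P_\Delta=\mathbb F^{\Delta^*}$, identified with the power set of $\Delta^*$. Put $P=P_{\{0,1\}}$. By coding letters as binary words of a fixed length, we regard each $P_\Delta$ as a subspace of $P$.

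A relation on these spaces is *regular* if it is definable in monadic second-order logic over the binary tree. A map is regular if its graph is. By Rabin's theorem [R], regular relations are effectively recognized by Muller tree automata. The prefix order, finiteness, being a branch, membership in a regular language of words, and appending a fixed word are all definable.

For $x\in\Delta^\omega$, the *branch* $\delta(x)\in P_\Delta$ is the set of finite prefixes of $x$. Distinct branches have finite intersection, so the vectors $\delta(x)$ are linearly independent. A set is covered by finitely many branches if and only if its prefix closure has finitely many splitting nodes. This property is therefore regular.

## 2. A linear form of $\Sigma^2_1$ sentences

**Lemma 4.** From a $\Sigma^2_1$ sentence $\sigma$ one can compute $m\geq1$ and an arithmetical relation $R$ such that $\sigma$ is equivalent to
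$$\exists F:C\to C\ \ \forall x_1,\dots,x_m\in C\ \ R(x_1,\dots,x_m,F(x_1),\dots,F(x_m)).$$

*Proof.* Code numbers by reals, and replace $x\in\mathcal X$ by $F_0(x)(0)=1$ for an unknown function $F_0:C\to C$. Skolemize to obtain $\exists F_0,\dots,F_l\,\forall\bar u\,\psi$, where $\psi$ is a Boolean combination of arithmetical relations applied to terms. Using a computable injective coding of tuples, replace $F_i(\bar u)$ by $F(\langle i,\bar u\rangle)$.

Finally, working from the inside out, replace each term $F(\tau)$ by a new universally quantified variable $z$. Add the hypotheses $x=\tau$ and $z=F(x)$, where $x$ is another new universally quantified variable. Now $F$ is applied only to variables. ∎

Fix $\sigma$ and $R$. Call a partial function $s$ from $C$ to $C$ *legal* if $R(\bar x,s(x_1),\dots,s(x_m))$ holds for all $\bar x\in(\operatorname{dom}s)^m$. A function is legal if and only if all its finite restrictions are. The sentence $\sigma$ says that a total legal function exists.

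View each real as a sequence of reals, its columns. Let $0^n1z$ code the tuple of the first $n$ columns of $z$, and let $0^\omega$ code the empty tuple. Write $a(x)$ for the set of entries of the tuple coded by $x$.

If $x$ codes $(x_1,\dots,x_n)$ and $a(x)\subseteq\operatorname{dom}s$, let $s[x]\in C$ have the columns $s(x_1),\dots,s(x_n),0^\omega,0^\omega,\dots$. Thus $x$ and $s[x]$ determine $s{\restriction}a(x)$.

Let $D=\omega\times2^{<\omega}$. We use four spaces:

- $B=\mathbb F^D$, a Boolean ring under pointwise operations. For $v\in B$ put $v_k=\{u:v(k,u)=1\}$.
- $V=\{v\in B:\text{each }v_k\text{ is covered by finitely many branches}\}$, an ideal of $B$.
- $W=P^D$, a $B$-module under $(bw)(k,u)=b(k,u)\,w(k,u)$.
- $W_0=\{w\in W:\text{for each }k,\ w(k,u)=0\text{ for all but finitely many }u\}$, a submodule.

Code the coordinate $(k,u)$ of $B$ by the word $0^k\#u$. Code the coordinate $t$ of $w(k,u)$ by $0^k\#u\#t$. Then all four spaces are regular subspaces of $P$, and the multiplications by $B$ are regular.

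Call $(v,w)\in V\times W$ *basic* if for every $k$ there are a finite set $E_k\subseteq C$ and a finite legal function $s_k$ such that:

- $a(x)\subseteq\operatorname{dom}s_k$ for all $x\in E_k$;
- $v_k\subseteq\bigcup_{x\in E_k}\delta(x)$;
- for all but finitely many $u$,
$$w(k,u)=v(k,u)\sum_{x\in E_k,\ u\in\delta(x)}\delta(s_k[x]).\tag{1}$$

Let $N\subseteq V\times W$ be the linear span of the basic pairs. A finite list of basic pairs together with their witnesses is coded by one real, and the requirements on that real are arithmetical. So $N$ is a lightface $\Sigma^1_1$ subspace of $P\times P$, with a definition computable from $\sigma$.

**Proposition 5.** The sentence $\sigma$ holds if and only if there is a linear map $d:V\to W$ such that
$$(v,dv)\in N\quad(v\in V),\tag{2}$$
$$d(bv)+b\,d(v)\in W_0\quad(b\in B,\ v\in V).\tag{3}$$

*Proof.* Suppose $F$ is total and legal. Given $v\in V$, choose finite sets $E_k$ whose branches cover $v_k$. Define $w$ by (1) for all $k$ and $u$, with $F$ in place of $s_k$.

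Adding a new point $x'$ to $E_k$ changes $w(k,\cdot)$ only on the finite set $v_k\cap\delta(x')$. Hence $w+W_0$ depends only on $v$. For fixed $(E_k)$ the formula is $B$-linear in $v$, and any two elements of $V$ admit a common choice of $(E_k)$. We thus obtain a $B$-linear map $V\to W/W_0$.

Lift it to an $\mathbb F$-linear map $d:V\to W$. Then (3) holds. Every pair $(v,dv)$ is basic, with finite restrictions of $F$ as witnesses, so (2) holds.

Conversely, let $d$ satisfy (2) and (3). For $k\in\omega$ and $x\in C$ put
$$e_{k,x}=\{k\}\times\delta(x)\in V,\qquad g_{k,x}(n)=(de_{k,x})(k,x{\restriction}n)\in P.$$
Consider any $v\in V$ with $v\supseteq e_{k,x}$, and any decomposition
$$(v,dv)=\sum_{i=1}^r(v^i,w^i)\tag{4}$$
into basic pairs, with witnesses $E^i_k,s^i_k$. Let $I=\{i:x\in E^i_k\}$.

By (3) with $b=e_{k,x}$, we have $g_{k,x}(n)=(dv)(k,x{\restriction}n)$ for all large $n$. For large $n$, no element of $\bigcup_iE^i_k$ other than $x$ extends $x{\restriction}n$. Therefore, for all large $n$,
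$$g_{k,x}(n)=\sum_{i\in I}v^i(k,x{\restriction}n)\,\delta(s^i_k[x]),\qquad\sum_{i\in I}v^i(k,x{\restriction}n)=1.\tag{5}$$
So $g_{k,x}(n)$ has a unique expansion in the independent vectors $\delta(y)$. This expansion is nonempty, since its coefficients sum to $1$. It involves only $y$ in the finite set $\{s^i_k[x]:i\in I\}$.

Apply this first with $v=e_{k,x}$. We can then choose $y_{k,x}$ such that $\delta(y_{k,x})$ occurs in the expansion of $g_{k,x}(n)$ for infinitely many $n$. Let $t_{k,x}:a(x)\to C$ be the function with $t_{k,x}[x]=y_{k,x}$. Since $g_{k,x}$ does not depend on $v$, (5) gives:

$(*)$ For every $v\in V$ containing $e_{k,x}$ and every decomposition (4), there is $i\le r$ with $t_{k,x}\subseteq s^i_k$.

A *good $k$-colouring* of $E\subseteq C$ is a map $E\to\{1,\dots,k\}$ such that $\bigcup_{x\in H}t_{k,x}$ is a legal function for each colour class $H$.

*Claim.* For some $k\geq1$, every finite subset of $C$ has a good $k$-colouring.

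Otherwise choose a finite counterexample $G_k$ for every $k\ge1$. The set
$$v=\bigcup_{k\geq1}\ \bigcup_{x\in G_k}e_{k,x}$$
belongs to $V$. Take a decomposition (4), with $r$ terms. By $(*)$, we may colour each $x\in G_r$ by some $i\le r$ with $t_{r,x}\subseteq s^i_r$. This is a good $r$-colouring of $G_r$, a contradiction. The claim follows.

Fix such a $k$. A colouring is good if and only if all its finite restrictions are. By compactness of $\{1,\dots,k\}^C$, there is a good $k$-colouring of $C$. Its colour classes give legal functions $F_1,\dots,F_k$.

One of these is total. Otherwise choose $x_i\notin\operatorname{dom}F_i$ for each $i$, and let $x$ code $(x_1,\dots,x_k)$. If $x$ has colour $i$, then $x_i\in a(x)\subseteq\operatorname{dom}F_i$, a contradiction. Hence $\sigma$ holds. ∎

## 3. Enforcing $\Sigma^1_1$ subspaces by regular conditions

A *regular condition* on unknown linear maps $f_1,f_2,\ldots:P\to P$ is a statement
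$$(v_1,\dots,v_l,\ f_{i_1}v_1,\dots,f_{i_l}v_l)\in L\quad\text{for all }(v_1,\dots,v_l)\in K,\tag{6}$$
where $K\subseteq P^l$ and $L\subseteq P^{2l}$ are regular subspaces. A *regular system* is a finite list of regular conditions.

For example, $f(P)\subseteq P_\Delta$ is a regular condition. So is $\beta f\alpha=\beta'f'\alpha'$, where $\alpha,\alpha',\beta,\beta'$ are regular linear maps: take $K=\{(\alpha v,\alpha'v):v\in P\}$.

Call a subspace $U\subseteq P_{\Delta_1}\times\dots\times P_{\Delta_l}$ *enforceable* if there is a regular system, in $f_1,\dots,f_l$ and auxiliary unknowns, with the following property. A tuple $(f_1,\dots,f_l)$ of linear maps extends to a solution if and only if
$$(f_1v,\dots,f_lv)\in U\quad\text{for all }v\in P.$$

**Proposition 6.** Every lightface $\Sigma^1_1$ subspace of $P\times P$ is enforceable, by a system computable from its definition.

*Proof.* Regular subspaces are enforceable. Any subspace defined from enforceable ones by conjunctions and existential quantifiers is also enforceable. For a conjunction, combine the systems using disjoint sets of auxiliary unknowns. For an existential quantifier, make the corresponding unknown auxiliary. This works because the projection of a subspace onto its image has a linear section.

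We use these closure properties in five effective steps.

**Step 1.** *For a monoid homomorphism $\varphi:\Theta^*\to\Delta^*$, the relation $q=p\circ\varphi$ on $P_\Delta\times P_\Theta$ is enforceable.*

Choose distinct binary words $c_*$ and $c_\gamma$ ($\gamma\in\Delta$), all of the same length. Define regular linear operators on $P$ by
$$j(X)=Xc_*,\qquad S_\gamma(X)=Xc_\gamma.$$
For $u=\gamma_1\cdots\gamma_n$ put $S_u=S_{\gamma_1}\circ\dots\circ S_{\gamma_n}$, so that $S_uj(X)=Xc_*c_{\gamma_n}\cdots c_{\gamma_1}$. Reading a word of this set in blocks from the right, up to the first block $c_*$, recovers $u$. Thus the maps $S_uj$ are injective, and the sum of their images is direct.

Let $(\partial_\gamma p)(u)=p(u\gamma)$. This is a regular operator. Consider the following regular system in $f_1,g:P\to P_\Delta$ and $f_2,g':P\to P_\Theta$, where $\varepsilon$ is the empty word:
$$gS_\gamma=\partial_\gamma g\quad(\gamma\in\Delta),\qquad g'S_{\varphi(\theta)}=\partial_\theta g'\quad(\theta\in\Theta),$$
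$$(gv)(\varepsilon)=(g'v)(\varepsilon)\quad(v\in P),\qquad f_1=gj,\qquad f_2=g'j.$$
Given a solution, put $\lambda(v)=(gv)(\varepsilon)$. Induction on word length gives
$$(gv)(u)=\lambda(S_uv),\qquad(g'v)(z)=\lambda(S_{\varphi(z)}v).\tag{7}$$
Hence $f_2v=(f_1v)\circ\varphi$ for all $v$.

Conversely, suppose linear maps $f_1,f_2$ satisfy this identity. By directness of the sum, there is a linear functional $\lambda$ on $P$ with $\lambda(S_ujv)=(f_1v)(u)$ for all $u$ and $v$. Then (7) defines maps $g,g'$ that solve the system.

**Step 2.** *If $\rho$ is a relation between finite words recognized by a finite transducer, then "$p(u)=q(u')$ for all $(u,u')\in\rho$" is enforceable.*

Write $\rho=\{(\varphi(z),\psi(z)):z\in Z\}$. Here $Z$ is the regular language of accepting transition sequences, and the homomorphisms $\varphi,\psi$ give the input and the output. The assertion says that $p\circ\varphi$ and $q\circ\psi$ agree on $Z$. Agreement on $Z$ is a regular linear relation, so Step 1 applies.

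**Step 3.** *For a total computable $h:\Theta^*\to\Delta^*$, the relation $q=p\circ h$ is enforceable.*

Take a deterministic one-tape Turing machine computing $h$, with configurations written as words over an alphabet $\Xi$. Then $q=p\circ h$ if and only if there is $r\in P_\Xi$ such that:

- $q(u)=r(c)$ whenever $c$ is the initial configuration on input $u$;
- $r(c)=r(c')$ whenever $c'$ follows $c$ in one step;
- $r(c)=p(u')$ whenever $c$ is a halting configuration with output $u'$.

Sufficiency follows by running the machine. For necessity, let $r(c)=p(u')$ if the computation from $c$ halts with output $u'$, and let $r$ be $0$ elsewhere. Each of the three requirements has the form treated in Step 2.

**Step 4.** *A subspace defined by a computable sequence of homogeneous linear equations, each an explicitly given finite sum of coordinates, is enforceable.*

Store the vectors $p_1,\dots,p_l$ in a single $r\in P$ by requiring $p_i=r\circ h_i$. Here the $h_i$ are computable injections with disjoint ranges that avoid an infinite computable set of spare coordinates.

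Using fresh spare coordinates $z_0,\dots,z_n$ for each equation $x_1+\dots+x_n=0$, replace that equation by
$$z_0=0,\qquad z_{i-1}+x_i+z_i=0\quad(1\le i\le n),\qquad z_n=0.$$
Write $z=0$ as $z+z+z=0$, so that every equation has three terms. Index the equations by binary words. Together they now say
$$r\circ h+r\circ h'+r\circ h''=0$$
for three computable functions $h,h',h''$. Step 3 applies.

**Step 5.** Let $U\subseteq P\times P$ be a $\Sigma^1_1$ subspace. Enumerate the coordinates of $P\times P$ computably, so that its elements become sequences $y\in2^\omega$.

Let $\Delta=\{0,1\}^2$, and let $G\subseteq\Delta^\omega$ consist of the pairs $(y,z)$ in which $z$ has infinitely many ones. By the normal form for $\Sigma^1_1$ sets, there is a computable prefix-closed $T\subseteq\Delta^*$ with
$$y\in U\iff\exists z\ \big((y,z)\in G\text{ and }\delta(y,z)\subseteq T\big).$$

The space $M=\operatorname{span}\{\delta(\xi):\xi\in G\}$ is regular. Indeed, $\mu\in M$ if and only if:

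- $\mu(u)=\sum_{\gamma\in\Delta}\mu(u\gamma)$ for all $u$;
- $\mu$ is covered by finitely many branches;
- $\xi\in G$ whenever $\delta(\xi)\cap\mu$ is infinite.

These conditions are clearly necessary. Suppose they hold, and take a level at which the covering branches have separated. By the first condition, $\mu$ is constant along each of them from that level on. So from that level on, $\mu$ equals the sum of the branches on which the constant is $1$. The first condition extends this equality to the lower levels. The third shows that these branches come from $G$.

We claim that $y\in U$ if and only if there is $\mu\in M$ with
$$\mu(u)=0\quad(u\notin T),\qquad y(n)=\sum_{u\in\Delta^n}\ \sum_{\gamma\in\{(1,0),(1,1)\}}\mu(u\gamma)\quad(n\in\omega).\tag{8}$$
If $y\in U$, take $\mu=\delta(y,z)$ for a witness $z$.

Conversely, suppose (8) holds, and write $\mu=\sum_i\delta(y_i,z_i)$ with distinct $(y_i,z_i)\in G$. Every sufficiently long prefix of $(y_i,z_i)$ lies in $\mu$, hence in $T$. So $y_i\in U$. The second group of equations says that $y=\sum_iy_i$, and thus $y\in U$.

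Since $M$ is regular and (8) is covered by Step 4, $U$ is enforceable. ∎

**Corollary 7.** From $\sigma$ one can compute a regular system $\mathcal S$, in unknowns $f_1,\dots,f_r$, with the following properties. Every solution satisfies $f_1(V)\subseteq W$. The sentence $\sigma$ holds if and only if there is a solution for which $d=f_1{\restriction}V$ satisfies (3).

*Proof.* Enforce $N$ on $(f_2,f_3)$, and add the conditions $f_2v=v$ and $f_3v=f_1v$ for $v\in V$. For any solution, $f_1{\restriction}V$ satisfies (2), and so takes values in $W$.

Conversely, suppose $d$ satisfies (2). Choose a linear projection $\pi$ of $P$ onto $V$. The maps $f_2=\pi$ and $f_1=f_3=d\pi$ extend to a solution. Now apply Proposition 5. ∎

## 4. Rings and groups

### 4.1 From solvability to isomorphism

We compare a system with its homogeneous version, an idea familiar from the finite construction of Cai, Fürer and Immerman [CFI].

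Define two many-sorted structures $\mathfrak A_0$ and $\mathfrak A_1$. Their sorts are the vector spaces listed below, and all the indicated maps belong to the signature.

**(a)** The sort $P$, with pointwise multiplication and the maps $X\mapsto X0$ and $X\mapsto X1$.

**(b)** For each unknown $f_i$, a sort $Y_i=P\times P$. It comes with the map $w\mapsto(0,w)$ from $P$ and the map $(v,w)\mapsto v$ to $P$.

**(c)** For each condition (6) of $\mathcal S$, a sort $H$. Put $L_0=\{\bar w:(0,\bar w)\in L\}$. This sort is
$$H^0=K\times L_0\ \text{ in }\mathfrak A_0,\qquad H^1=\{(\bar v,\bar w)\in L:\bar v\in K\}\ \text{ in }\mathfrak A_1.$$
It comes with the maps $(\bar v,\bar w)\mapsto(v_j,w_j)\in Y_{i_j}$ for $1\le j\le l$.

**(d)** The sort $B$, with its inclusion into $P$. The sort $V\times W$, with its inclusion into $Y_1$. The sort $Q=V\times(W/W_0)$, with the quotient map from $V\times W$ and the bilinear action
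$$B\times Q\to Q,\qquad b\cdot(v,w+W_0)=(bv,bw+W_0).$$

The structures differ only in (c). Both are ω-tree-automatic, with presentations computable from $\sigma$.

**Lemma 8.** $\mathfrak A_0\cong\mathfrak A_1$ if and only if $\sigma$ holds.

*Proof.* Let $\Phi$ be an isomorphism. On $P$ it is an automorphism of a power-set Boolean ring, so it is induced by a permutation of $2^{<\omega}$. That permutation commutes with both successor maps. It therefore fixes the root, and then every word. So $\Phi$ is the identity on $P$, and hence on $B$.

By (b), there are linear maps $f_i$ such that on $Y_i$
$$\Phi(v,w)=(v,w+f_iv).\tag{9}$$
For $\bar v\in K$, the maps in (c) force $\Phi$ to send $(\bar v,0)\in H^0$ to $(\bar v,f_{i_1}v_1,\dots,f_{i_l}v_l)$. This tuple thus lies in $H^1$, so the $f_i$ solve $\mathcal S$.

On $V\times W$ and on $Q$, the map $\Phi$ is induced by (9) with $i=1$. Preservation of the action of $b$ on $(v,W_0)$ is exactly (3) for $d=f_1{\restriction}V$. By Corollary 7, $\sigma$ holds.

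Conversely, take a solution of $\mathcal S$ satisfying (3). Use the identity on $P$ and $B$, and use (9) on the $Y_i$. For $\bar v\in K$, the fibre of $H^1$ over $\bar v$ is the coset $(f_{i_1}v_1,\dots,f_{i_l}v_l)+L_0$. So (9) induces linear bijections $H^0\to H^1$.

Since $f_1(V)\subseteq W$, (9) also induces linear bijections of $V\times W$ and of $Q$. By (3), the latter preserves the action of $B$. These maps form an isomorphism. ∎

We now merge the sorts. For $e=0,1$ let $A_e$ be the direct sum of the sorts of $\mathfrak A_e$. Let $T_1,\dots,T_\ell$ list the projections onto the sorts and the linear maps of the signature, extended by zero on the other sorts.

Define a symmetric bilinear product $x*y$ on $A_e$ as follows. Its $P$-component is $x_Py_P$, its $Q$-component is $x_B\cdot y_Q+y_B\cdot x_Q$, and its other components are zero. The linear bijections $A_0\to A_1$ that preserve $*$ and all $T_i$ are exactly the isomorphisms $\mathfrak A_0\to\mathfrak A_1$.

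### 4.2 Coding into a commutative ring

Local rings have been used to code finite structures, for example in [AS]. The following coding works in any dimension and preserves automaticity.

Let $A$ be a vector space with a symmetric bilinear product $*$ and linear operators $T_1,\dots,T_\ell$. Let $\Lambda$ be the finite graded ring
$$\Lambda=\mathbb F[z_1,\dots,z_{\ell+3}]\big/\big(z_iz_j\ (i\ne j),\ z_i^{\,i+3}\big),$$
with each $z_i$ in degree 1. Put
$$\mathcal R(A)=\Lambda\oplus A\oplus A^{(1)}\oplus A^{(2)}\oplus A^{(3)},$$
where $A$ has degree 1 and its three copies $A^{(j)}$ have degree 2.

Extend the multiplication of $\Lambda$ commutatively and bilinearly, with the same identity element, by setting for $u,u'\in A$
$$z_ju=u^{(j)}\quad(j=1,2,3),\qquad z_{3+i}\,u=(T_iu)^{(3)},\qquad uu'=(u*u')^{(3)}.$$
Elements of $\Lambda$ of degree at least 2 annihilate $A$. All elements of positive degree annihilate each $A^{(j)}$.

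A product of three positive-degree elements taken from these summands, not all from $\Lambda$, is zero under either bracketing. So $\mathcal R(A)$ is an associative, commutative, graded ring with identity. It is generated by its degree 1 part.

**Lemma 9.** $\mathcal R(A)\cong\mathcal R(A')$ if and only if $(A,*,\bar T)\cong(A',*,\bar T)$.

*Proof.* The "if" direction is clear. Suppose the rings are isomorphic.

The nilradical $J$ is the part of positive degree. Since the ring is generated in degree 1, $J^n$ is the part of degree at least $n$. Passing to $\bigoplus_nJ^n/J^{n+1}$, we obtain a graded isomorphism $\Phi$.

For an element $x=\sum_i\lambda_iz_i+u$ of degree 1, we have $x^3=\sum_i\lambda_iz_i^3$. So $A$ is the set of degree 1 elements with cube zero, and $\Phi(A)=A'$. Hence $\Phi$ induces a graded automorphism of $\Lambda$, which is the quotient by the ideal generated by $A$.

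In $\Lambda$, the $z_i$ are the only degree 1 elements $x$ for which $x\cdot\operatorname{span}(z_1,\dots,z_{\ell+3})$ has dimension 1. They have distinct nilpotency indices, so each is fixed. Thus $\Phi(z_i)=z_i+u_i$ with $u_i\in A'$.

For $i\ne j$, the relation $z_iz_j=0$ gives
$$z_iu_j+z_ju_i+u_iu_j=0.$$
With $i=1$, the component in $A'^{(1)}$ shows that $u_j=0$ for all $j\ne1$. With $i=2$ and $j=1$, the component in $A'^{(2)}$ shows that $u_1=0$.

So $\Phi$ fixes every $z_i$, and $\Phi(u^{(3)})=\Phi(z_3u)=(\Phi u)^{(3)}$. The formulas for $z_{3+i}u$ and $uu'$ now show that $\Phi{\restriction}A$ preserves each $T_i$ and $*$. ∎

### 4.3 Proof of Theorem 1 for classes 2–4

Let $R_e=\mathcal R(A_e)$. An element of $R_e$ consists of an element of the finite ring $\Lambda$ and four elements of $A_e$. The ring operations are given by fixed terms in $+$, $*$ and the $T_i$, with a finite case distinction on the $\Lambda$-components. So $R_e$ is effectively ω-tree-automatic. By Lemmas 8 and 9,
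$$R_0\cong R_1\iff\sigma.\tag{10}$$
This proves the theorem for commutative rings.

The other two classes follow as in [FT1], since ω-tree-automatic structures are effectively closed under first-order interpretations.

The matrix ring $M_2(R_e)$ is noncommutative and has centre isomorphic to $R_e$. So $M_2(R_0)\cong M_2(R_1)$ if and only if $\sigma$ holds.

The unitriangular group $UT_{n+1}(R_e)$ is nilpotent of class $n$. Belegradek [B] proved that, for commutative associative rings $R,S$ with identity and $k\ge3$, $UT_k(R)\cong UT_k(S)$ implies $R\cong S$. So $UT_{n+1}(R_0)\cong UT_{n+1}(R_1)$ if and only if $\sigma$ holds. ∎

## 5. Injectively ω-automatic partial orders

The method of representing truth values by two isomorphism types of trees is due to Kuske, Liu and Lohrey [KLL]. We need a version with real parameters, and we prove it here.

A *family* $(T_x)_{x\in C^n}$ consists of rooted trees whose nodes are ω-words over a fixed finite alphabet. We require that the relations "$z$ is a node of $T_x$" and "$z'$ is a child of $z$ in $T_x$" be Büchi recognizable in all their arguments, including $x$.

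A relation $Z\subseteq C^n$ is *represented* if there are a family $(T_x)$ and two nonisomorphic injectively ω-automatic rooted trees $U_0,U_1$ such that $T_x\cong U_1$ for $x\in Z$ and $T_x\cong U_0$ for $x\notin Z$.

**Lemma 10.** Every analytical relation is represented, effectively in its definition.

*Proof.* Given a list of at most continuum many trees, we write the list in braces to denote the following tree: a new root, to which we attach continuum many copies of each listed tree. Its isomorphism type determines, and is determined by, the set of isomorphism types in the list.

If $(T_{x,y})$ is a family and $Y$ is Büchi recognizable, then $\{T_{x,y}:y\in Y\}$ is a family in $x$. Its nonroot nodes are the triples $(y,c,z)$ with $y\in Y$, $c\in C$ and $z\in T_{x,y}$. Finitely many lists can be combined by using tags. The tree $\langle T,T'\rangle=\{\{T\},\{T,T'\}\}$ codes the ordered pair of the types of $T$ and $T'$.

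*Büchi recognizable relations* are represented by a case distinction between two finite trees. For *negation*, exchange $U_0$ and $U_1$.

For *conjunction*, given representations $(T_x),U_0,U_1$ and $(T'_x),U'_0,U'_1$, use
$$\{\langle T_x,T'_x\rangle,\ \langle U_0,U'_0\rangle,\ \langle U_0,U'_1\rangle,\ \langle U_1,U'_0\rangle\}.$$
This tree has one of two types, according to whether $\langle U_1,U_1'\rangle$ occurs in the list.

For *existential quantification*, use $\{U_0,\ T_{x,y}:y\in C\}$. It is isomorphic to $\{U_0,U_1\}$ if a witness exists, and to $\{U_0\}$ otherwise.

Next we represent *equicardinality*, $|x|=|y|$, for $x,y\subseteq\omega$. Let $\mathrm{St}(x)$ be a root with one leaf for each element of $x$. Let $I$ be the set of initial segments of $\omega$, including $\omega$ itself. Put
$$H(x,y)=\big\{\langle \mathrm{St}(x),\mathrm{St}(y)\rangle,\ \ \langle \mathrm{St}(i),\mathrm{St}(j)\rangle:i,j\in I,\ i\ne j\big\}.$$
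If $|x|=|y|$, then $H(x,y)\cong H(i,i)$ for some $i\in I$. Otherwise $H(x,y)\cong H(\emptyset,\omega)$, which is not isomorphic to any $H(i,i)$. Hence the family $\{H(x,y),\ H(i,i):i\in I\}$ represents equicardinality.

It follows that every relation definable in monadic second-order logic over $(\omega,<)$ with equicardinality is represented. This logic defines addition, since $a+b=c$ if and only if $b\le c$ and $|[0,a)|=|[b,c)|$. It defines divisibility, by quantifying over sets that contain $0$ and are closed under adding $a$. It then defines multiplication, using
$$a^2+a=\operatorname{lcm}(a,a+1),\qquad(a+b)^2=a^2+2ab+b^2.$$
So it defines every analytical relation. ∎

**Proof of Theorem 1 for class 1.** Take the rings $R_0,R_1$ of (10). View a real $x$ computably as a pair consisting of a labelled tree $t$ and a dummy real. Let $h_e(x)\in R_e$ be the element presented by $t$, or $0$ if $t$ is outside the domain of the presentation. Every fibre of $h_e:C\to R_e$ has size continuum.

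Define $Z_e\subseteq C^8$ by the conjunction
$$h_e(x_1)=h_e(x_2),\qquad h_e(x_3)+h_e(x_4)=h_e(x_5),\qquad h_e(x_6)\,h_e(x_7)=h_e(x_8).$$
Each of the three conjuncts is a projection of $Z_e$. So an isomorphism $(C,Z_0)\to(C,Z_1)$ induces a ring isomorphism. Conversely, a ring isomorphism lifts to one of these structures by choosing bijections between corresponding fibres. Thus $(C,Z_0)\cong(C,Z_1)$ if and only if $\sigma$ holds.

Acceptance by a Muller tree automaton is analytical: there is a run all of whose paths satisfy an arithmetical condition. So the relation $\{(y,\bar x):\bar x\in Z_{y(0)}\}$ is analytical. Applying Lemma 10 to it gives families $(T^e_{\bar x})$ that represent $Z_e$, with the same trees $U_0,U_1$ for both values of $e$.

Let $\mathfrak M_e$ be the disjoint union of $C$ and all the trees $T^e_{\bar x}$, for $\bar x\in C^8$. Give it nine binary relations. For $1\le i\le8$, the $i$-th relation links the root of $T^e_{\bar x}$ to $x_i$. The ninth is the child relation of the trees. This structure is injectively ω-automatic.

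An isomorphism $\mathfrak M_0\to\mathfrak M_1$ restricts to a permutation $\alpha$ of $C$, since $C$ is the range of the first relation. It carries $T^0_{\bar x}$ onto $T^1_{\alpha\bar x}$, so $\alpha$ carries $Z_0$ onto $Z_1$. Conversely, any such $\alpha$ extends to an isomorphism, one tree at a time. So $\mathfrak M_0\cong\mathfrak M_1$ if and only if $\sigma$ holds.

Finally, form a partial order whose minimal elements are the elements of $\mathfrak M_e$. For each $1\le i\le9$ and each pair $(a,b)$ in the $i$-th relation, add a new chain $c_0<\dots<c_i$. Put $a$ below the whole chain, and put $b$ below $c_1,\dots,c_i$. This order is effectively injectively ω-automatic, and its chains have at most 11 elements.

The order determines $\mathfrak M_e$. After the minimal elements are removed, the connected components are the added chains, and the length of a chain gives $i$. The element $a$ is the unique minimal element below $c_0$. The element $b$ is the other minimal element below $c_1$ if there is one, and otherwise $b=a$. So the two orders are isomorphic if and only if $\sigma$ holds. ∎

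## 6. Proofs of Theorem 2 and Corollary 3

**Upper bound.** Each class considered is finitely axiomatizable. By Rabin's theorem, it is decidable whether given automata present a member of the class, and whether the presentation is injective.

Two presentations give isomorphic structures if and only if some set of pairs of trees (or of words) induces a relation-preserving bijection of the quotients. Since acceptance is analytical, this statement is $\Sigma^2_1$, uniformly in the automata.

**Hardness.** Given a $\Sigma^2_1$ set $\{k:\sigma(k)\}$, apply Theorem 1 to the sentences $\sigma(k)$. Every further class named in Theorem 2 contains one of the classes in Theorem 1.

**Separation.** Let $(\sigma_k)$ enumerate the $\Sigma^2_1$ formulas with one free number variable. If one of the isomorphism problems were $\Pi^2_1$, then by Theorem 1 the set $\{k:\sigma_k(k)\text{ is false}\}$ would be $\Sigma^2_1$. This is impossible by diagonalization.

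The satisfaction relation of second-order arithmetic is coded by the unique set of reals obeying Tarski's clauses. Hence every set Turing reducible to true second-order arithmetic is both $\Sigma^2_1$ and $\Pi^2_1$. So none of the problems is reducible in this way. This proves Theorem 2. ∎

CH holds if and only if there is a linear order on $C$ in which every element has at most countably many predecessors. This is a $\Sigma^2_1$ sentence, so Theorem 1 gives Corollary 3. ∎
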